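\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cantor}{2^\gw}
\newcommand{\free}{\mathbb{F}_2}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Coloring locally countable graphs from a Vitali set\footnote{2020 AMS subject classification 03E15, 03E25, 03E35.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\Delta_1$ for the rational distance graph on the real line, and work in ZF+DC. A countable coloring of $\Delta_1$ yields a transversal for every Borel action of a countable amenable group. If the Hahn--Banach theorem holds, or if $\gw_1$ is not inaccessible in $L$, it yields a transversal for every countable Borel equivalence relation and a countable coloring of every locally countable Borel graph. With no additional assumption, the latter conclusions follow from a transversal for the free part of the shift action of the free group on two generators.
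\end{abstract}

\section{Introduction}

Write $\Delta_n$ for the graph on $\mathbb{R}^n$ in which distinct points are adjacent if their distance is rational. All these graphs are countably chromatic in ZFC \cite{komjath}. In ZF+DC their colorings form a hierarchy: relative to an inaccessible cardinal, $\Delta_n$ can be countably chromatic while $\Delta_{n+1}$ is not. Larson and Zapletal \cite[Section 12.3]{geometric} showed this for $n\leq 2$, and Zapletal did so for $n=3$ \cite{distance3} and later for all $n$ \cite{distance}.

The first level of the hierarchy is classical, since $\Delta_1$ is countably chromatic exactly when there is a Vitali set. It has become the benchmark of the area, and many colorings are known not to imply it \cite[Chapter 11]{geometric}, \cite{noetherian}, \cite{triangles}. This paper is concerned with the colorings that it does imply. Among the graphs $\Delta_n$, only $\Delta_1$ is locally countable, which suggests the following.

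\begin{question}
\label{mainquestion}
In ZF+DC, does a countable coloring of $\Delta_1$ yield a countable coloring of every locally countable Borel graph? Equivalently, does a Vitali set yield a transversal for every countable Borel equivalence relation?
\end{question}

\noindent The answer is known to be affirmative for hyperfinite relations, because they are Borel reducible to the Vitali equivalence relation \cite{djk}. This covers the actions of abelian groups \cite{gaojackson} and of polycyclic groups \cite{cjmst}. However, hyperfinite relations are at the very bottom of an extremely complicated reducibility order \cite{adamskechris}, and one may expect that order to be reflected in a long list of independence results. The main theorem shows that under any of several weak hypotheses no such reflection occurs.

\begin{theorem}
\label{maintheorem}
\textnormal{(ZF+DC)} Suppose that $\Delta_1$ is countably chromatic and at least one of the following holds:

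\begin{enumerate}
\item $\gw_1$ is not an inaccessible cardinal in $L$;
\item the Hahn--Banach theorem;
\item every partial order extends to a linear order.
\end{enumerate}

\noindent Then every countable Borel equivalence relation has a transversal, and every locally countable Borel graph is countably chromatic.
\end{theorem}

\noindent In particular, a model for the negative answer to Question~\ref{mainquestion} would give a model of ZFC with an inaccessible cardinal. This contrasts with the separation of the distance graphs, where the inaccessible cardinal was regarded as probably dispensable \cite{distance3, distance}.

The other two theorems need no additional hypothesis. The group $\free$, free on two generators, acts on its powerset by right translation. The \emph{free shift} is the restriction of this action to the sets with trivial stabilizer. Its Schreier graph with respect to the two generators is a $4$-regular forest. In the Borel reducibility order, the free shift is far from universal \cite{jkl}. For transversals it is universal.

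\begin{theorem}
\label{freetheorem}
\textnormal{(ZF+DC)} The following are equivalent:

\begin{enumerate}
\item every locally countable Borel graph is countably chromatic;
\item every countable Borel equivalence relation has a transversal;
\item the orbit equivalence relation of the free shift has a transversal;
\item $\Delta_1$ is countably chromatic, and the Schreier graph of the free shift has an orientation in which all outdegrees are at most one.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{amenabletheorem}
\textnormal{(ZF+DC)} If $\Delta_1$ is countably chromatic, then every action of a countable amenable group on a Polish space has a transversal.
\end{theorem}

\noindent For Borel actions, Theorem~\ref{amenabletheorem} would follow from an affirmative answer to the question of Weiss \cite{weiss} whether all such actions are hyperfinite. The proof given here bypasses that question, and the action need not be Borel.

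I do not know whether the additional hypotheses can be removed from Theorem~\ref{maintheorem}, so Question~\ref{mainquestion} in its full generality is not settled here. By Theorem~\ref{freetheorem}, what is left of it is the problem of orienting one particular $4$-regular forest.

All three theorems come from a single construction, which grows a spanning tree on a countable set by repeatedly merging components. The merging step resembles Bor{\r u}vka's algorithm \cite{boruvka} and the proof of generic hyperfiniteness \cite{sww, hjorthkechris}. In the latter, a Cohen-generic sequence of instructions makes the process finish in $\gw$ steps. Here no generic parameter is available, and the process is allowed to run into the transfinite instead. The coloring is used to restart it at limit stages, and a counting argument shows that it must finish before $\gw_1$.

The paper has four further parts. Section~\ref{mergingsection} sets up the merging process and reduces everything to its limit stages. Section~\ref{exampleIsection} exhibits three kinds of structures in which a coloring of $\Delta_1$ singles out a point. Section~\ref{selectionsection} combines the two in a series of selection theorems. Section~\ref{exampleIIsection} derives the results stated above and then deals with amenable groups.

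The base theory is ZF+DC throughout. The terminology follows \cite{jech} and \cite{kechris}. A transversal is a set meeting each equivalence class or orbit in exactly one point. The space $\cantor$ carries its lexicographic order, and its basic clopen sets come with a fixed enumeration. A tree is a connected acyclic graph, and amenability is defined by the F{\o}lner condition.

\section{A transfinite merging process}
\label{mergingsection}

Each point of a class of a countable Borel equivalence relation can enumerate the whole class. This is the only feature of such relations that I use, and the auxiliary objects below will be far from Borel.

\begin{definition}
A \emph{cluster} is a nonempty set $C\subset\cantor$ together with a function $e\colon C\times\gw\to C$ such that for every $x\in C$, the function $e(x, \cdot)$ is onto $C$. A nonempty subset $D\subset C$ is viewed as a cluster with the function which returns $e(x, n)$ if this point is in $D$, and $x$ otherwise. Such clusters are the \emph{subclusters} of $C$.
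\end{definition}

\begin{definition}
Let $\mathcal{S}$ be a set of structures, each consisting of a cluster and possibly some further data. A \emph{rule} for $\mathcal{S}$ is a function assigning to each structure in $\mathcal{S}$ a point of its cluster. The \emph{selection principle} is the statement that there is a rule for the set of all clusters.
\end{definition}

\noindent A rule is a single function. It can therefore be applied to many structures at once, and within a transfinite recursion, with no appeal to choice. Every rule below is explicitly defined from objects fixed in advance.

\begin{proposition}
\label{principleproposition}
The selection principle implies that every countable Borel equivalence relation has a transversal and that every locally countable Borel graph is countably chromatic.
\end{proposition}

\begin{proof}
Applying a Borel injection, assume that the underlying space is a Borel subset of $\cantor$. If $E$ is a countable Borel equivalence relation, the Lusin--Novikov theorem \cite[Theorem 18.10]{kechris} provides a function $e$ such that $e(x, \cdot)$ enumerates the class of $x$ for every $x$. Each class is then a cluster, and the rule chooses a transversal. For a locally countable Borel graph, let $E$ be its connectedness relation. Color a vertex $x$ by the least $n$ such that $e(r, n)=x$, where $r$ is the chosen point in the component of $x$. This coloring is injective on each component.
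\end{proof}

\begin{definition}
Let $C$ be a cluster.

\begin{enumerate}
\item A \emph{rooted forest} on $C$ is a pair $\langle T, s\rangle$, where $T$ is an acyclic graph on $C$ and $s\colon C\to C$ maps all points of each component of $T$ to a single point of that component, its \emph{root}.
\item A \emph{tower} on $C$ is a sequence $\langle T_\ga, s_\ga\colon\ga\in\gd\rangle$ of rooted forests on $C$ such that $\gd$ is a countable limit ordinal, the graphs $T_\ga$ increase with respect to inclusion, and their union is connected.
\end{enumerate}
\end{definition}

\noindent The following proposition drives all arguments of the paper.

\begin{proposition}
\label{mergingproposition}
Let $\cK$ be a set of clusters closed under subclusters. If there is a rule for towers on clusters in $\cK$, then there is a rule for $\cK$.
\end{proposition}

\begin{proof}
Fix a rule for towers and let $C\in\cK$. By recursion on $\ga\in\gw_1$, I will define rooted forests $\langle T_\ga, s_\ga\rangle$ on $C$ with the graphs increasing. The recursion stops as soon as $T_\ga$ is connected. To start, $T_0$ has no edges and $s_0$ is the identity.

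Suppose that $\langle T_\ga, s_\ga\rangle$ has been defined and it has more than one root. For each root $r$, let $n$ be the least number such that $e(r, n)$ is not in the component of $r$, and put $h(r)=s_\ga(e(r, n))$. This is a root different from $r$. Let $O\subset\cantor$ be the first basic clopen set for which the set
$$A=\{r\colon r\text{ is a root, }r\in O,\text{ and }h(r)\notin O\}$$
is nonempty. Obtain $T_{\ga+1}$ from $T_\ga$ by adding the edges $\{r, h(r)\}$ for all $r\in A$. Since $h(r)\notin A$ for $r\in A$, the new edges form a disjoint union of stars on the set of roots, so $T_{\ga+1}$ is acyclic. Put $s_{\ga+1}(x)=h(s_\ga(x))$ if $s_\ga(x)\in A$, and $s_{\ga+1}(x)=s_\ga(x)$ otherwise. The result is a rooted forest with at least one new edge.

At a limit ordinal $\gd$, let $T_\gd=\bigcup_{\ga\in\gd}T_\ga$. This graph is acyclic, as cycles are finite. If $D$ is a component of $T_\gd$, then the restrictions of $\langle T_\ga, s_\ga\rangle$ for $\ga\in\gd$ to $D$ form a tower on the cluster $D\in\cK$. Let the root of $D$ be the point which the rule assigns to this tower.

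Suppose that the recursion never stops. Send each edge of $\bigcup_{\ga\in\gw_1}T_\ga$ to the least $\ga$ such that the edge belongs to $T_{\ga+1}$. This maps a subset of the countable set $[C]^2$ onto $\gw_1$, which is impossible. Thus, some $T_\ga$ is connected, and its only root is the point assigned to $C$. The construction is explicit in the cluster $C$ and the rule for towers, so it defines a rule for $\cK$.
\end{proof}

\begin{corollary}
\label{treecorollary}
Let $\cK$ be a set of clusters closed under subclusters. If there is a rule for pairs $\langle C, T\rangle$ where $C\in\cK$ and $T$ is a tree with vertex set $C$, then there is a rule for $\cK$.
\end{corollary}

\begin{proof}
The union of the graphs in a tower is a tree, so a rule for trees gives a rule for towers.
\end{proof}

\section{Examples I}
\label{exampleIsection}

Throughout this section, $c\colon\mathbb{R}\to\gw$ is a fixed coloring of $\Delta_1$. I will extract three rules from it. The first two adapt the arguments of Dougherty, Jackson, and Kechris \cite{djk} for hypersmooth and tail equivalence relations to data which are not Borel.

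\begin{definition}
A sequence $\langle s_n\colon n\in\gw\rangle$ of functions from a cluster $C$ to itself \emph{coalesces} if for all $x, y\in C$, the equality $s_n(x)=s_n(y)$ holds for all but finitely many $n$.
\end{definition}

\begin{example}
\label{coalesceexample}
There is a rule for clusters equipped with a coalescing sequence.
\end{example}

\begin{proof}
For $x\in C$ put $x_0=x$ and $x_{n+1}=s_n(x)$. Let $\theta_x(n)$ be the least $j$ such that $e(x_{n+1}, j)=x_n$. If $x, y\in C$, then $x_n=y_n$ for all large $n$, so the sequences $\theta_x, \theta_y\in\gw^\gw$ differ in only finitely many entries. If $\theta_x=\theta_y$, then $x_{n+1}=y_{n+1}$ implies $x_n=y_n$ for every $n$, and a downward induction gives $x=y$.

With a fixed injection $b\colon\gw\times\gw\to\gw$, define
$$r_x=\sum_{n\in\gw}3^{-b(n, \theta_x(n))}.$$
The number $r_x$ determines $\theta_x$ through its ternary expansion. Consequently, the numbers $r_x$ for $x\in C$ are pairwise distinct, and their differences are rational. They form a clique in $\Delta_1$, so $c$ is injective on them. Choose the point $x$ for which $c(r_x)$ is the least.
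\end{proof}

\begin{example}
\label{functionexample}
There is a rule for clusters $C$ equipped with a function $f\colon C\to C$ such that for all $x, y\in C$ there are $k, l\in\gw$ with $f^k(x)=f^l(y)$.
\end{example}

\begin{proof}
The limits of convergent subsequences of $\langle f^k(x)\colon k\in\gw\rangle$ form a nonempty compact subset of $\cantor$, which does not depend on $x\in C$. Let $z$ be its lexicographically least element. If $z\in C$, choose $z$.

Otherwise, let $s_n(x)$ be the first point in the sequence $x, f(x), f^2(x), \dots$ which agrees with $z$ on the first $n$ digits. Suppose that $f^k(x)=f^l(y)$. The finitely many points $f^i(x)$ for $i<k$ and $f^j(y)$ for $j<l$ are all different from $z$. For large $n$, none of them agrees with $z$ on the first $n$ digits, and then $s_n(x)=s_n(y)$. Thus, the functions $s_n$ coalesce and Example~\ref{coalesceexample} applies.
\end{proof}

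\begin{definition}
Let $T$ be a tree on a cluster $C$, with some of its edges oriented. A \emph{channel} is a component of the graph on $C$ formed by the unoriented edges. An \emph{outlet} of a channel is an oriented edge whose initial vertex is in the channel. The partially oriented tree is a \emph{drainage} if each vertex meets at most two unoriented edges and each channel has at most one outlet.
\end{definition}

\noindent In particular, a tree in which all edges are oriented and all outdegrees are at most one is a drainage.

\begin{example}
\label{drainageexample}
There is a rule for clusters equipped with a drainage.
\end{example}

\begin{proof}
First choose a point $p(D)$ in each channel $D$. A channel is a finite or infinite path, possibly a single vertex. If it has an endpoint, then it has at most two, and $p(D)$ is the lexicographically least one. Otherwise $D$ is a two-way infinite path. Apply Example~\ref{functionexample} to each of the two shifts by one step along $D$, and let $p(D)$ be the lexicographically least of the resulting points.

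Now define $f\colon C\to C$. Let $x$ belong to a channel $D$. If $D$ has an outlet, leading into a channel $D'$, put $f(x)=p(D')$. If it has none, put $f(x)=p(D)$. When $x, y$ are joined by an unoriented edge, $f(x)=f(y)$. When an edge is oriented from $x$ to $y$, the point $f(x)$ is in the channel of $y$, and so $f^2(x)=f(y)$. Since the tree is connected, $f$ satisfies the assumption of Example~\ref{functionexample}, which provides the required point.
\end{proof}

\section{Selection theorems}
\label{selectionsection}

There are two ways to handle a tower. One can use a cofinal $\gw$-sequence in its length, or one can forget the roots and work with the tree. The first theorem takes the former route. A \emph{ladder system} is a function assigning to each countable limit ordinal an increasing cofinal sequence of type $\gw$.

\begin{theorem}
\label{laddertheorem}
If $\Delta_1$ is countably chromatic and there is a ladder system, then the selection principle holds.
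\end{theorem}

\begin{proof}
Let $\langle T_\ga, s_\ga\colon\ga\in\gd\rangle$ be a tower on a cluster $C$, and let $\langle\gd_n\colon n\in\gw\rangle$ be the sequence which the ladder system assigns to $\gd$. Any two points of $C$ are in the same component of $T_\ga$ for all large enough $\ga\in\gd$. Hence the functions $s_{\gd_n}$ coalesce. Example~\ref{coalesceexample} gives a rule for towers, and Proposition~\ref{mergingproposition} completes the proof.
\end{proof}

\noindent The remaining theorems take the latter route. For adjacent vertices $x, y$ of a tree on $C$, write $C_{xy}$ for the set of vertices which are closer to $y$ than to $x$. The sets $C_{xy}$ and $C_{yx}$ partition $C$. For a fixed $x$, the sets $C_{xy}$ are pairwise disjoint and none of them contains $x$.

Orienting the edges of a tree by means of a finitely additive measure is a familiar device in the theory of amenable treeings \cite{adams}. The fact that the Hahn--Banach theorem supplies such measures uniformly is due to Luxemburg \cite{luxemburg}; the short argument is included.

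\begin{theorem}
\label{compacttheorem}
Suppose that $\Delta_1$ is countably chromatic. If the Hahn--Banach theorem holds, or if the inclusion order on the powerset of $\cantor$ extends to a linear order, then the selection principle holds.
\end{theorem}

\begin{proof}
By Corollary~\ref{treecorollary} and Example~\ref{drainageexample}, it is enough to turn all trees on clusters into drainages in a uniform way.

Assume the Hahn--Banach theorem. Consider the algebraic direct sum of the spaces $\ell^\infty(C)$ of bounded real functions, over all nonempty sets $C\subset\cantor$. The functional $v\mapsto\sum_C\sup v_C$ on it is sublinear, so it dominates a linear functional $\phi$. Applying this to $v$ and $-v$ shows that $\inf v\leq\phi(v)\leq\sup v$ for each $v$ in a single summand. The values of $\phi$ on characteristic functions therefore define finitely additive probability measures $m_C$ on the powersets of all the sets $C$ at once.

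Given a tree on a cluster $C$, orient an edge from $x$ to $y$ if $m_C(C_{xy})>1/2$. An edge remains unoriented exactly when both of its sides have measure $1/2$. Each vertex meets at most two unoriented edges and has at most one outgoing edge. A vertex which meets an unoriented edge has no outgoing edge. This is a drainage.

Assume instead that $\prec$ is a strict linear order extending strict inclusion. Orient an edge from $x$ to $y$ if $C_{yx}\prec C_{xy}$, so that all edges are oriented. If there were edges from $x$ to two distinct vertices $y, z$, then
$$C_{xz}\prec C_{yx}\prec C_{xy}\prec C_{zx}\prec C_{xz},$$
where the first and third inequalities come from strict inclusions. This is absurd, so all outdegrees are at most one and the result is again a drainage.
\end{proof}

\noindent The last theorem of this section codes trees into the free shift. The coding is a variation on the proof that the free shift is universal among treeable Borel equivalence relations \cite{jkl}.

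\begin{theorem}
\label{shifttheorem}
If the free shift has a transversal, then the selection principle holds.
\end{theorem}

\begin{proof}
By Corollary~\ref{treecorollary}, it suffices to find a rule for trees. Fix an enumeration of $\free$, and fix elements $g_{ij}$ and $d_n$ for $i, j, n\in\gw$ which freely generate a subgroup of $\free$. Let $H$ be the subgroup generated by the elements $g_{ij}$.

Let $T$ be a tree on a cluster $C$. For an edge $\{x, y\}$ with $x$ lexicographically below $y$, let $i$ and $j$ be the least numbers with $e(x, i)=y$ and $e(y, j)=x$. Put $w(x, y)=g_{ij}$ and $w(y, x)=g_{ij}^{-1}$. For adjacent $x, y$, the vertex $x$ and the letter $w(x, y)$ together determine $y$. For arbitrary $x, y\in C$ joined by the simple path $x=x_0, x_1, \dots, x_l=y$, put
$$w(x, y)=w(x_{l-1}, x_l)\cdots w(x_1, x_2)\,w(x_0, x_1)\in H.$$
This word is reduced, because $w(x_i, x_{i+1})=w(x_i, x_{i-1})$ would imply $x_{i+1}=x_{i-1}$. Thus, $w(x, y)=1$ only if $x=y$. Since $T$ is a tree, $w(x, z)=w(y, z)w(x, y)$ for all $x, y, z\in C$. For $x\in C$ define
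$$P_x=\{w(x, y)\colon y\in C\}\cup\{d_nw(x, y)\colon y\in C,\ n\in\gw,\ y(n)=1\}.$$
Then $P_x=P_y\,w(x, y)$, so all these sets lie in one orbit of the right translation action. Moreover, $d_n\in P_x$ if and only if $x(n)=1$, so the map $x\mapsto P_x$ is injective.

I claim that $P_x$ has trivial stabilizer. Suppose that $P_xg=P_x$. Since $1\in P_x$, both $g$ and $g^{-1}$ belong to $P_x$. No element of $P_x$ has a negative exponent sum in any letter $d_n$, so $g$ is not of the form $d_nw(x, y)$. Therefore $g=w(x, y)$ for some $y\in C$. It follows that $P_y=P_xg^{-1}=P_x$, so $y=x$ and $g=1$.

Let $Q$ be the element of the given transversal in the orbit of the sets $P_x$. Let $g$ be the first element of $\free$ such that $Qg=P_x$ for some $x\in C$, and assign this unique $x$ to the tree.
\end{proof}

\section{Examples II}
\label{exampleIIsection}

For subsets of orbits of an amenable group, the measures used in Theorem~\ref{compacttheorem} can be replaced by explicit approximations. This leads to the following result, whose proof occupies the two subsections below.

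\begin{theorem}
\label{actiontheorem}
Suppose that $\Delta_1$ is countably chromatic. Every action of a countable amenable group on a set $X\subset\cantor$ has a transversal.
\end{theorem}

\noindent Every Polish space injects into $\cantor$, so Theorem~\ref{amenabletheorem} is a special case. The other two theorems of the introduction can now be assembled from Section~\ref{selectionsection}.

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
By Proposition~\ref{principleproposition}, it is enough to verify the selection principle. In cases (2) and (3) this is Theorem~\ref{compacttheorem}. In case (1), the ordinal $\gw_1$ is regular by DC, so it is regular in $L$. Not being inaccessible there, it is the successor in $L$ of some cardinal $\mu$. The ordinal $\mu$ is countable, so some real $r$ codes a well-ordering of $\gw$ of type $\mu$. Every ordinal below $\gw_1$ is then countable in $L[r]$. The canonical well-ordering of $L[r]$ yields a ladder system, and Theorem~\ref{laddertheorem} applies.
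\end{proof}

\begin{proof}[Proof of Theorem~\ref{freetheorem}]
For (1)$\to$(2), color the graph connecting distinct equivalent points, and take the point of least color in each class. The implication (2)$\to$(3) is trivial. The implication (3)$\to$(1) follows from Theorem~\ref{shifttheorem} and Proposition~\ref{principleproposition}. Thus, the first three items are equivalent.

They imply (4): the graph $\Delta_1$ is locally countable and Borel, and each component of the Schreier graph can be oriented towards the point of a transversal. Finally, assume (4) and identify the powerset of $\free$ with $\cantor$. An enumeration of $\free$ turns each orbit of the free shift into a cluster, and the orientation is a drainage on it. Example~\ref{drainageexample} gives (3).
\end{proof}

\noindent The selection principle provides a canonical enumeration of each component of a locally countable Borel graph, and this has many further consequences. Three samples follow. A graph on $\mathbb{R}$ is \emph{$\gs$-algebraic} if there are real polynomials $\phi_m(u, v)$ for $m\in\gw$ such that distinct points $x, y$ are adjacent exactly when $\phi_m(x, y)=0$ for some $m$.

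\begin{corollary}
Under the assumptions of Theorem~\ref{maintheorem}, the following hold:

\begin{enumerate}
\item for every $k\in\gw$, a locally countable Borel graph is $k$-colorable if all its finite subgraphs are;
\item every $\gs$-algebraic graph on $\mathbb{R}$ without a perfect clique is countably chromatic;
\item for every $n\geq 1$, the action of every countable group of isometries on $\mathbb{R}^n$ has a transversal.
\end{enumerate}

\noindent For $n\leq 2$, item (3) follows from the countable chromatic number of $\Delta_1$ alone.
\end{corollary}

\begin{proof}
For (1), enumerate each component starting from its chosen point. The $k$-colorings of finite initial segments of the enumeration form a finitely branching tree with all levels nonempty; take its leftmost infinite branch.

For (2), none of the polynomials $\phi_m$ is zero, so only countably many $x$ make some $\phi_m(x, \cdot)$ vanish identically. Give these points pairwise distinct colors not used elsewhere. On the remaining points the graph is locally countable and Borel.

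Item (3) is a special case of Theorem~\ref{maintheorem}. The last sentence follows from Theorem~\ref{amenabletheorem}, since the isometry groups of the line and the plane are solvable.
\end{proof}

\subsection{The construction}

Fix a coloring of $\Delta_1$, an amenable group $G=\{\gamma_i\colon i\in\gw\}$, and an action of $G$ on $X\subset\cantor$. Each orbit is a cluster with $e(x, i)=\gamma_ix$. Let $\cK$ be the set of all subclusters of orbits. For $k\in\gw$, call a tree on a cluster in $\cK$ a \emph{$k$-tree} if each of its edges is of the form $\{x, \gamma_ix\}$ for some $i\in k$.

The plan is to cut a $k$-tree into drainages in infinitely many disjoint ways. The idea that uniformly almost invariant measures make a tree look at most two-ended on a large scale comes from Naryshkin and Vaccaro \cite{naryshkin}, who show that treeable Borel actions of amenable groups are hyperfinite. The argument below is self-contained. Write $d$ for the path distance in a tree. The distance between two edges is the least distance between their endpoints.

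\begin{proposition}
\label{cutproposition}
To every $k\in\gw$ and every $k$-tree $T$ one can explicitly assign pairwise disjoint sets $K_n$ of edges of $T$, for $n\in\gw$, and a drainage on each component of each graph $T\setminus K_n$.
\end{proposition}

\begin{proof}
Let $C$ be the vertex set of $T$. For each point $z$ in the orbit containing $C$, let $\pi(z)$ be the first point of the sequence $\langle\gamma_iz\colon i\in\gw\rangle$ which belongs to $C$. I will build the sets $K_n$ by recursion, with the additional demand that distinct edges of $K_n$ are at distance at least $2^{n+2}$ from each other. Suppose that the sets $K_m$ for $m\in n$ have been found. Put $r=2^{n+2}$ and $\eps=1/(100r)$.

\medskip
\noindent\textbf{Step 1: the measures.} In a fixed enumeration of the nonempty finite subsets of $G$, let $F$ be the first one such that $|F\mathbin{\triangle}F\gamma_i|\leq\eps|F|$ for all $i\in k$. For $x\in C$ and $A\subset C$ put
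$$\mu_x(A)=\frac{|\{\gamma\in F\colon\pi(\gamma x)\in A\}|}{|F|}.$$
Each $\mu_x$ is a probability measure on $C$. If $y=\gamma_ix\in C$ for some $i\in k$, then $\mu_y(A)$ is given by the formula for $\mu_x(A)$ with $F\gamma_i$ in place of $F$. It follows that for all $x, y\in C$ and $A\subset C$,
\begin{equation}
\label{lipschitz}
|\mu_x(A)-\mu_y(A)|\leq\eps\cdot d(x, y).
\end{equation}

\medskip
\noindent\textbf{Step 2: the orientation.} For adjacent $x, y$ write $a(x, y)=\mu_x(C_{xy})$. For a fixed $x$ these numbers add up to at most $1$. By (\ref{lipschitz}), $a(x, y)+a(y, x)\geq 1-\eps$. Leave the edge $\{x, y\}$ unoriented if both $a(x, y)$ and $a(y, x)$ are at least $2/5$. Otherwise, exactly one of them is below $2/5$, say $a(y, x)$. Then $a(x, y)>3/5-\eps>1/2$, and the edge is oriented from $x$ to $y$.

Each vertex meets at most two unoriented edges and has at most one outgoing edge. A vertex which meets two unoriented edges has no outgoing edge. Hence every channel is a path, and its outlets start at its endpoints. Call a channel a \emph{watershed} if it has more than one outlet. A watershed is a finite path $x_0, \dots, x_l$ with exactly two outlets, one from $x_0$ to some $u$ and one from $x_l$ to some $v$. The sets $C_{x_0u}$ and $C_{x_lv}$ are disjoint, so by (\ref{lipschitz})
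$$1\geq\mu_{x_0}(C_{x_0u})+\mu_{x_0}(C_{x_lv})>2(3/5-\eps)-l\eps.$$
This gives $l>1/(5\eps)-2=20r-2$.

\medskip
\noindent\textbf{Step 3: the cuts.} The \emph{middle} of a watershed is the path obtained by removing $r$ edges at each end. It has $L>18r-2>2n$ edges. By the additional demand, for $m\in n$ at most $L/2^{m+2}+1$ of them belong to $K_m$. In total, at most $L/2+n<L$ of them belong to $\bigcup_{m\in n}K_m$. From the middle of each watershed, take the lexicographically least edge which is not in $\bigcup_{m\in n}K_m$. Let $K_n$ be the set of the edges so obtained.

Removing $K_n$ splits each watershed into two paths with one outlet each, and leaves the other channels as they were. Therefore, each component of $T\setminus K_n$ is a drainage in the inherited partial orientation.

\medskip
\noindent\textbf{Step 4: the additional demand.} Suppose that two distinct edges of $K_n$ are at distance less than $r$. The first is in the middle of a watershed $D$. The second, call it $\{x, y\}$, is in another watershed, and so it is disjoint from $D$. Let $v$ be the vertex of $D$ closest to $\{x, y\}$, and name the endpoints so that $x$ is closer to $v$ than $y$ is. The shortest path between the two edges passes through $v$. Hence $d(v, x)<r$, and $v$ is at distance less than $r$ from the first edge.

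In particular, $v$ is not an endpoint of $D$, so it meets two unoriented edges of $D$. Let $v'\notin D$ be the neighbor of $v$ on the way to $x$. Then $a(v, v')\leq 1-2\cdot 2/5=1/5$ and $C_{xy}\subset C_{vv'}$. By (\ref{lipschitz}),
$$a(x, y)\leq\mu_x(C_{vv'})\leq a(v, v')+r\eps\leq 1/5+1/100<2/5.$$
This contradicts the fact that the edge $\{x, y\}$ is unoriented, and completes the recursion step.
\end{proof}

\subsection{The selection proof}

It remains to apply the rules of Section~\ref{exampleIsection} to the pieces, and then the merging process to the orbits.

\begin{proposition}
\label{ktreeproposition}
There is a rule for triples $\langle C, k, T\rangle$ where $C\in\cK$, $k\in\gw$, and $T$ is a $k$-tree on $C$.
\end{proposition}

\begin{proof}
Let $K_n$ for $n\in\gw$ be the sets from Proposition~\ref{cutproposition}. For $x\in C$, let $s_n(x)$ be the point which Example~\ref{drainageexample} assigns to the drainage on the component of $x$ in $T\setminus K_n$. The path between two points $x, y\in C$ has finitely many edges, and each of them belongs to at most one set $K_n$. For all large $n$, the points $x, y$ are therefore in the same component of $T\setminus K_n$, and $s_n(x)=s_n(y)$. Thus, the functions $s_n$ coalesce and Example~\ref{coalesceexample} applies.
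\end{proof}

\begin{proof}[Proof of Theorem~\ref{actiontheorem}]
Let $T$ be an arbitrary tree on a cluster $C\in\cK$. For $k\in\gw$, let $T^k$ consist of the edges of $T$ of the form $\{x, \gamma_ix\}$ for some $i\in k$. Each component of $T^k$ is a $k$-tree. Let $s_k(x)$ be the point which Proposition~\ref{ktreeproposition} assigns to the component of $x$ in $T^k$. The graphs $T^k$ increase, and their union is $T$ because $C$ is contained in one orbit. So the functions $s_k$ coalesce, and Example~\ref{coalesceexample} assigns a point to $T$.

This is a rule for trees on clusters in $\cK$. The set $\cK$ is closed under subclusters, so Corollary~\ref{treecorollary} provides a rule for $\cK$. Its values on the orbits form a transversal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams}
S.~Adams. Trees and amenable equivalence relations. \emph{Ergodic Theory Dynam. Systems}, 10:1--14, 1990.

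\bibitem{adamskechris}
S.~Adams and A.~S. Kechris. Linear algebraic groups and countable Borel equivalence relations. \emph{J. Amer. Math. Soc.}, 13:909--943, 2000.

\bibitem{boruvka}
O.~Bor{\r u}vka. O jist{\' e}m probl{\' e}mu minim{\' a}ln{\' \i}m. \emph{Pr{\' a}ce Moravsk{\' e} P{\v r}{\' \i}rodov{\v e}deck{\' e} Spole{\v c}nosti}, 3:37--58, 1926.

\bibitem{cjmst}
C.~Conley, S.~Jackson, A.~Marks, B.~Seward, and R.~Tucker-Drob. Borel asymptotic dimension and hyperfinite equivalence relations. \emph{Duke Math. J.}, 172:3175--3226, 2023.

\bibitem{djk}
R.~Dougherty, S.~Jackson, and A.~S. Kechris. The structure of hyperfinite Borel equivalence relations. \emph{Trans. Amer. Math. Soc.}, 341:193--225, 1994.

\bibitem{gaojackson}
S.~Gao and S.~Jackson. Countable abelian group actions and hyperfinite equivalence relations. \emph{Invent. Math.}, 201:309--383, 2015.

\bibitem{hjorthkechris}
G.~Hjorth and A.~S. Kechris. Borel equivalence relations and classifications of countable models. \emph{Ann. Pure Appl. Logic}, 82:221--272, 1996.

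\bibitem{jkl}
S.~Jackson, A.~S. Kechris, and A.~Louveau. Countable Borel equivalence relations. \emph{J. Math. Log.}, 2:1--80, 2002.

\bibitem{jech}
T.~Jech. \emph{Set Theory}. Springer, Berlin, third edition, 2003.

\bibitem{kechris}
A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, New York, 1995.

\bibitem{komjath}
P.~Komj{\' a}th. A decomposition theorem for $\mathbb{R}^n$. \emph{Proc. Amer. Math. Soc.}, 120:921--927, 1994.

\bibitem{geometric}
P.~Larson and J.~Zapletal. \emph{Geometric Set Theory}. Mathematical Surveys and Monographs 248. American Mathematical Society, Providence, 2020.

\bibitem{luxemburg}
W.~A.~J. Luxemburg. Reduced powers of the real number system and equivalents of the Hahn--Banach extension theorem. In \emph{Applications of Model Theory to Algebra, Analysis, and Probability}, pages 123--137. Holt, Rinehart and Winston, New York, 1969.

\bibitem{naryshkin}
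P.~Naryshkin and A.~Vaccaro. Hyper-u-amenability and hyperfiniteness of treeable equivalence relations. Preprint, 2025.

\bibitem{sww}
D.~Sullivan, B.~Weiss, and J.~D.~M. Wright. Generic dynamics and monotone complete $C^*$-algebras. \emph{Trans. Amer. Math. Soc.}, 295:795--809, 1986.

\bibitem{weiss}
B.~Weiss. Measurable dynamics. In \emph{Conference in Modern Analysis and Probability}, Contemporary Mathematics 26, pages 395--421. American Mathematical Society, Providence, 1984.

\bibitem{distance3}
J.~Zapletal. Coloring the distance graphs in three dimensions. Preprint, 2021.

\bibitem{distance}
J.~Zapletal. Coloring the distance graphs. arXiv:2201.00275, 2022.

\bibitem{noetherian}
J.~Zapletal. Coloring closed Noetherian graphs. arXiv:2203.02316, 2022.

\bibitem{triangles}
J.~Zapletal. Triangles and Vitali sets. arXiv:2310.01759, 2023.

\end{thebibliography}

\end{document}
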